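\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}

\title{Infinite-mean Galton--Watson limits:\\ density or singularity via a max-type smoothing equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Galton--Watson processes whose offspring law has a power-law tail of index $\alpha\in(0,1)$. The population $Z_n$ then grows doubly exponentially, and it has been known since the 1970s that $\alpha^n\log(1+Z_n)$ converges to a random variable $W$. When the mean is finite, the limit of the normalised population has a density away from zero. For $W$, only sufficient conditions were available.

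We give a necessary and sufficient condition for $W$ to have a density on $(0,\infty)$. It can fail even when the tail is asymptotic to a pure power, and we determine by an integral test which rates of convergence to a pure power guarantee a density. For log-periodic tails, we prove that the law of $W$ either has a locally bounded density or has Hausdorff dimension less than one, and that the latter always happens when $\alpha$ is transcendental.
\end{abstract}

\tableofcontents

\section{Introduction}

The Galton--Watson process describes a population in which individuals have independent and identically distributed numbers of children. Suppose that this number is not constant and has a finite mean larger than one. Then the size of the $n$th generation, divided by a suitable constant, converges almost surely, and the limit is absolutely continuous on $(0,\infty)$ (see Athreya~\cite{Athreya}). The usual proofs start from the branching property, which expresses the limit as a rescaled sum of independent copies of itself, and then study characteristic functions. This approach extends to weighted sums~\cite{Liu} and to random environments~\cite{DGK}.

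The case of an infinite mean was developed by Darling~\cite{Darling}, Seneta~\cite{Seneta73,Seneta74}, Grey~\cite{Grey}, Schuh and Barbour~\cite{SB} and Davies~\cite{Davies}. It later found applications to random graphs whose degrees have infinite variance, where the limit variable governs the fluctuations of distances~\cite{HHZ} and the outcome of competing infections~\cite{HK}.

Let $\xi$ be the number of children of an individual, $f$ its generating function, $(Z_n)_{n\ge0}$ the process started from $Z_0=1$, and $q$ the extinction probability. We make the following assumptions.
\begin{itemize}
\item[$\mathtt{(P)}$] There are $\alpha\in(0,1)$, constants $0<c_1\le c_2$ and functions $\ell,\rho$ such that, for all $y\ge0$,
\[\PP(\xi>e^y)=e^{-\alpha y+\ell(y)}\rho(y)\qquad\text{and}\qquad c_1\le\rho(y)\le c_2.\]
\item[$\mathtt{(L)}$] The function $\ell$ is $C^1$, and $\ell'(y)=O(y^{-\gamma})$ as $y\to\infty$ for some $\gamma\in(0,1)$.
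\end{itemize}
Then $W=\lim_n\alpha^n\log(1+Z_n)$ exists almost surely and has an atom of mass $q$ at zero. We write $\mu$ for the restriction of its law to $(0,\infty)$.

Is $\mu$ absolutely continuous? Van der Hofstad and Komj\'athy need this property for their coexistence theorem. They state it as an assumption~\cite[Assumption~1.4]{HK} and point out that no necessary and sufficient condition is known. We answer the question under $\mathtt{(P)}$ and $\mathtt{(L)}$, which cover their setting. There are three results.
\begin{itemize}
\item The measure $\mu$ is absolutely continuous if and only if an explicit product, taken along the backward orbits of $f$, is bounded for Lebesgue-almost every orbit.
\item If $\rho$ converges, an integral test tells which rates of convergence force a density. For instance, let $\beta>0$ and suppose that, for large $k$,
\begin{equation}\label{eq:ex1}
\PP(\xi>k)=k^{-\alpha}\Big(1+\frac{\cos(\log k)}{(\log\log k)^{\beta}}\Big).
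\end{equation}
Then $\mu$ has a density when $\beta>1/2$ and is singular when $\beta\le1/2$.
\item If $\ell=0$ and $\rho$ is periodic and not constant, then $\mu$ has Hausdorff dimension less than one, apart from exceptional cases in which it has a locally bounded density. For instance, the dimension is less than one when
\begin{equation}\label{eq:ex2}
\PP(\xi=3^k)=2^{-k},\qquad k\ge1.
\end{equation}
\end{itemize}
We know of no earlier example in which $\mu$ is singular.

The branching property now expresses $W$ as a rescaled \emph{maximum} of independent copies of itself. A maximum, unlike a sum, does not regularise. However, the equation relates the distribution function at $x$ to its value at $x/\alpha$ through a smooth map. By iterating this relation, we compute the shape of $\mu$ on an interval of length $\alpha^n$ around $x$ from the shape of $\rho$ near the points $x\alpha^{-k}$, with $k$ close to $n$. Each generation thus acts at its own scale, as the factors of a Riesz product do.

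{\bf Plan of the paper:}
Section~\ref{sec:prelim} reviews what is known and states Theorems~\ref{th:criterion}, \ref{th:test} and~\ref{th:periodic}. In Section~\ref{sec:equation} we set up the fixed point equation and derive the description of $\mu$ at small scales. The three theorems are proved in Sections~\ref{sec:criterion}, \ref{sec:test} and~\ref{sec:periodic}, which can be read independently of each other.

\subsection{Discussion of the hypotheses}

With $\ell=0$, Assumption $\mathtt{(P)}$ says that $x^\alpha\PP(\xi>x)$ stays between two positive constants. This is the hypothesis of~\cite{HK}. No regularity is asked of $\rho$, so the tail need not be regularly varying and the support of $\xi$ may be lacunary, as in~\eqref{eq:ex2}.

Assumption $\mathtt{(L)}$ allows the usual slowly varying factors, such as a power of $\log x$, or $\exp((\log x)^\beta)$ with $\beta<1$. The variable $W$ exists under weaker conditions (see Theorem~\ref{th:davies}), and our results do not cover all of that larger class.

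\section{Preliminaries and statement of the main results}\label{sec:prelim}

\subsection{State of the art}

The only result on branching processes that we use is the following one.

\begin{theorem}[Davies~\cite{Davies}]\label{th:davies}
Let $\alpha\in(0,1)$ and assume that $x^{-\alpha-\zeta(x)}\le\PP(\xi>x)\le x^{-\alpha+\zeta(x)}$ for large $x$, where $\zeta\ge0$ is non-increasing, $x^{\zeta(x)}$ is non-decreasing and $\int^\infty\zeta(\exp(e^x))\,dx<\infty$. Then $\alpha^n\log(1+Z_n)$ converges almost surely to a finite random variable $W$, and $\PP(W=0)=q$.
\end{theorem}

Under $\mathtt{(P)}$ and $\mathtt{(L)}$ it applies with $\zeta(x)=C(\log x)^{-\gamma}$. The description of the limit law through the iterates of $f$ in logarithmic coordinates is due to Darling~\cite{Darling} and Seneta~\cite{Seneta73}. We rederive it in Proposition~\ref{prop:law}, which shows in particular that $\mu$ has no atoms and charges every interval.

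The sufficient condition for a density given in~\cite{HK} is a convexity assumption based on~\cite{Seneta73,Seneta74}. The authors of~\cite{HK} also announce a note with milder sufficient conditions, which we have not seen.

\subsection{Statement of the main results}

The function $f$ is an increasing bijection of $(q,1)$. For $s\in(q,1)$, let $s_k$ be the $k$th preimage of $s$ under $f$, and set
\[\chi(s)=\frac{(1-s)f'(s)}{1-f(s)},\qquad \Pi_n(s)=\prod_{k=1}^n\frac{\chi(s_k)}{\alpha}.\]
One can think of $\chi(s)$ as the tail index of $\xi$ at scale $1/(1-s)$.

\begin{theorem}\label{th:criterion}
Assume $\mathtt{(P)}$ and $\mathtt{(L)}$. For Lebesgue-almost every $s\in(q,1)$, the sequence $\log\Pi_n(s)$ either is bounded or tends to $+\infty$. The mass of the singular part of $\mu$ is the Lebesgue measure of $\{s\in(q,1):\Pi_n(s)\to\infty\}$. In particular,
\[\mu\text{ is absolutely continuous}\quad\Longleftrightarrow\quad\liminf_{n\to\infty}\Pi_n(s)<\infty\ \text{ for almost every }s\in(q,1).\]
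\end{theorem}

The next two theorems give conditions that can be read directly on the tail of $\xi$.

\begin{theorem}\label{th:test}
Assume $\mathtt{(P)}$ and $\mathtt{(L)}$. Let $\varepsilon\colon[0,\infty)\to[0,\infty)$ be non-increasing and tend to $0$, let $\rho_\infty>0$, and set $I(\varepsilon)=\int_1^\infty\varepsilon(y)^2\,dy/y$.
\begin{enumerate}[(i)]
\item If $I(\varepsilon)<\infty$ and $\rho(y)=\rho_\infty+O(\varepsilon(y)+1/y)$, then $\mu$ has a density. Every positive or negative power of this density is locally integrable on $(0,\infty)$.
\item If $I(\varepsilon)=\infty$ and $\rho(y)=\rho_\infty+\varepsilon(y)(\cos\omega y+o(1))+O(1/y)$ for some $\omega>0$, then $\mu$ is singular.
\item For every $\alpha\in(0,1)$ and every such $\varepsilon$ with $I(\varepsilon)=\infty$, there is an offspring law with $\ell=0$ and $\rho(y)=1+O(\varepsilon(y)+1/y)$ for which $\mu$ is singular.
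\end{enumerate}
\end{theorem}

Example~\eqref{eq:ex1} corresponds to $\varepsilon(y)=(\log y)^{-\beta}$ for large $y$.

\begin{theorem}\label{th:periodic}
Assume $\mathtt{(P)}$ with $\ell=0$. Let $Q\colon\RR\to[c_1,c_2]$ be measurable, periodic and not almost everywhere constant, and suppose that $\int_y^{y+1}|\rho-Q|=O(y^{-\gamma})$ for some $\gamma\in(0,1)$.
\begin{enumerate}[(i)]
\item Either $\mu$ is carried by a set of Hausdorff dimension less than one, or $\mu$ has a density which is bounded away from $0$ and $\infty$ on compact subsets of $(0,\infty)$.
\item In the second case, $\alpha$ is algebraic, and the function $g(\sigma)=\int_0^\infty\sigma e^{-\sigma x}x^{-\alpha}Q(\log x)\,dx$ has derivative $\alpha$ at its unique fixed point in $(0,\infty)$.
\item For every rational $\alpha\in(0,1)$, the second case occurs for some offspring law.
\end{enumerate}
\end{theorem}

In example~\eqref{eq:ex2}, $\rho$ has period $\log3$, and $\alpha=\log2/\log3$ is transcendental by the Gelfond--Schneider theorem. Theorems~\ref{th:test}(ii) and~\ref{th:periodic}(iii) together show that the size of the oscillations of $\rho$ does not determine the type of $\mu$. Oscillations that die out may destroy the density, while some persistent ones preserve it.

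\begin{remark}
In~\cite{HK} the first generation has a different law, that of a degree $D\ge2$ with $\PP(D=k+1)$ proportional to $\PP(\xi=k)/(k+1)$. The limit $Y$ of that process satisfies $\PP(Y\le\alpha x)=\EE[\PP(W\le x)^D]$. Hence $Y$ is absolutely continuous, or singular, exactly when $W$ is. In particular, Assumption~1.4 of~\cite{HK} does not follow from the other hypotheses of that paper, since it fails for~\eqref{eq:ex2}.
\end{remark}

\section{Branching property -- the smoothing equation}\label{sec:equation}

From now on $\mathtt{(P)}$ and $\mathtt{(L)}$ are in force and $b=1/\alpha$. The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ means that a ratio lies between two such constants.

\subsection{Logarithmic coordinates}

For $y>0$ set
\[h(y)=-\log\big(1-f(1-e^{-y})\big),\qquad\text{so that}\qquad h'(y)=\chi(1-e^{-y}).\]
We write $h^n$ for the $n$th iterate of $h$. Extend $\rho$ by $\rho(y)=\rho(0)$ for $y<0$, and define
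\begin{equation}\label{eq:delta}
\kappa(v)=\exp\big((1-\alpha)v-e^v\big),\qquad\delta(y)=-\log\int_\RR\rho(y+v)\kappa(v)\,dv.
\end{equation}
The function $\kappa$ and its derivatives decay at least exponentially. Hence $\delta$ is smooth, and $\delta$ and all its derivatives are bounded. We also have
\begin{equation}\label{eq:gamma}
\int_\RR e^{i\omega v}\kappa(v)\,dv=\Gamma(1-\alpha+i\omega)\neq0\qquad(\omega\in\RR).
\end{equation}

\begin{lemma}\label{lem:h}
As $y\to\infty$,
\[h(y)=\alpha y-\ell(y)+\delta(y)+O(y^{-\gamma}),\qquad h'(y)=\alpha+\delta'(y)+O(y^{-\gamma}),\qquad h''(y)=\delta''(y)+O(y^{-\gamma}).\]
Moreover, on every closed half-line contained in $(0,\infty)$, the function $h'$ stays in a compact subset of $(0,1)$.
\end{lemma}

\begin{proof}
Let $\varphi(v)=\exp(v-e^v)$, and set
\begin{align*}
G(z)&=\EE\big[1-\exp(-e^{-z}\xi)\big]=\int_\RR\varphi(w-z)\,\PP(\xi>e^w)\,dw,\\
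G_0(z)&=e^{-\alpha z-\delta(z)}=\int_\RR\varphi(w-z)\,e^{-\alpha w}\rho(w)\,dw.
\end{align*}
Differentiate $j\le2$ times under the integrals and put $w=z+v$. Note that $|\varphi^{(j)}(v)|e^{-\alpha v}\le C(1+e^{2v})\kappa(v)$.

For $v\ge-z/2$ we have $|\ell(z+v)-\ell(z)|\le C|v|z^{-\gamma}$. For $v<-z/2$ we have $\PP(\xi>e^{z+v})\le Ce^{-\alpha(z+v)+Cz^{1-\gamma}}$, so this range contributes at most $C\exp(-\alpha z-(1-\alpha)z/2+Cz^{1-\gamma})$ to either integral. Since $\ell(z)=O(z^{1-\gamma})$, we obtain
\[G^{(j)}(z)=e^{\ell(z)}\big(G_0^{(j)}(z)+O(e^{-\alpha z}z^{-\gamma})\big),\qquad j=0,1,2.\]
As $G_0(z)\asymp e^{-\alpha z}$, the three estimates hold for $-\log G$ in place of $h$. They carry over to $h$, because $h(y)=-\log G(z(y))$ with $z(y)=-\log(-\log(1-e^{-y}))$, and $z(y)-y$ and its first two derivatives are $O(e^{-y})$.

For the last assertion, let $N$ be binomial with parameters $\xi$ and $e^{-y}$, given $\xi$. Then $h'(y)=\PP(N=1\mid N\ge1)\in(0,1)$, so by continuity only large $y$ matter. The first estimate gives $\PP(N\ge1)\asymp\PP(\xi>e^y)$. Choose $A$ with $c_2e^{-\alpha A}\le c_1/4$. For large $y$, the event $\{e^y<\xi\le e^{y+A}\}$ has probability at least $\PP(\xi>e^y)/2$. On this event the conditional probabilities of $\{N=1\}$ and $\{N=2\}$ are bounded below, and the assertion follows.
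\end{proof}

\subsection{The fixed point equation}

Splitting the population according to the first generation gives
\[W=\alpha\max_{1\le i\le\xi}W^{(i)},\]
where the $W^{(i)}$ are independent copies of $W$, independent of $\xi$, and an empty maximum is $0$. In terms of $H(x)=-\log\PP(W>x)$, this reads
\begin{equation}\label{eq:fixed}
H(x)=h(H(bx)),\qquad x>0.
\end{equation}

\begin{proposition}\label{prop:law}
Let $y_*=-\log(1-q)$. The function $H$ is an increasing homeomorphism from $(0,\infty)$ onto $(y_*,\infty)$, and $H(x)/x\to1$ as $x\to\infty$.
\end{proposition}

\begin{proof}
The map $h$ is an increasing bijection of $(y_*,\infty)$, on which $h(y)<y$. Let $T$ be its inverse. Then $T^ny\to\infty$ and $h^ny\to y_*$. By Lemma~\ref{lem:h}, $Ty=by(1+O(y^{-\gamma}))$. Hence $T^ny$ grows geometrically, and $\Phi(y)=\lim_n\alpha^nT^ny$ exists locally uniformly. The function $\Phi$ is positive, continuous and non-decreasing. It satisfies $\Phi\circ T=b\Phi$ and $\Phi(y)/y\to1$, so its range is $(0,\infty)$.

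Let $y<y'$ and $\Delta_n=T^ny'-T^ny$. By the last part of Lemma~\ref{lem:h}, $\Delta_n$ grows at least geometrically. Integrating the estimate on $h'$ gives
\[\Delta_{n-1}=\alpha\Delta_n\big(1+O(1/\Delta_n+(T^ny)^{-\gamma})\big).\]
The errors are summable, so $\alpha^n\Delta_n$ has a positive limit. Thus $\Phi$ is strictly increasing.

Finally, $1-e^{-y}=\EE[(1-e^{-T^ny})^{Z_n}]$ for all $n$. The integrand tends to $1$ on $\{W<\Phi(y)\}$ and to $0$ on $\{W>\Phi(y)\}$. Therefore $\PP(W<\Phi(y))\le1-e^{-y}\le\PP(W\le\Phi(y))$ for all $y>y_*$. As $\Phi$ is a homeomorphism, this forces $H=\Phi^{-1}$.
\end{proof}

We have $d\mu=e^{-H}dH$, and $h$ is a smooth diffeomorphism of $(y_*,\infty)$. In view of~\eqref{eq:fixed}, it is therefore enough to study the measure $dH$ on $[1,b]$.

\subsection{Small scales}\label{sub:zoom}

Fix $R\ge1$. Let $x\in[1,b]$ and $|t|\le R$, and let $n$ be large enough that $\alpha^nR\le1/2$. Constants may depend on $R$, but not on $x$, $t$ or $n$. We study the magnified function
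\[H_n(x,t)=b^n\big(H(x+\alpha^nt)-H(x)\big).\]
For $k\ge0$ set
\[y_k=H(b^kx),\qquad D_k=H\big(b^k(x+\alpha^nt)\big)-y_k.\]
Both $y_k$ and $y_k+D_k$ belong to the interval $J_k=[H(b^k/2),H(2b^{k+1})]$, on which $y\asymp b^k$. By~\eqref{eq:fixed},
\begin{equation}\label{eq:rec}
y_{k-1}=h(y_k),\qquad D_{k-1}=h(y_k+D_k)-h(y_k).
\end{equation}
We write $\pi_n(x)=\prod_{k=1}^n(h'(y_k)/\alpha)$, which is $\Pi_n(s)$ for $s=1-e^{-H(x)}$. We also fix $r\in(\alpha^\gamma,1)$ such that $h'\le r$ on $[H(1/2),\infty)$.

\begin{lemma}\label{lem:zoom}
We have
\begin{equation}\label{eq:future}
D_n=t+\sum_{k>n}\alpha^{k-n-1}\big(\delta(y_k+D_k)-\delta(y_k)\big)+O(\alpha^{\gamma n})
\end{equation}
and
\begin{equation}\label{eq:past}
H_n(x,t)=\pi_n(x)\,D_n\prod_{k=1}^nm_k,\qquad\text{where}\quad m_k=\int_0^1\frac{h'(y_k+wD_k)}{h'(y_k)}\,dw.
\end{equation}
Moreover, $|m_k-1|\le Cr^{n-k}\sup_{J_k}|h''|$ for $k\le n$, and $\prod_{k=1}^nm_k\asymp1$. If $R$ is large enough, then for all large $n$,
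\begin{equation}\label{eq:compare}
H_n(x,R)\asymp\pi_n(x).
\end{equation}
\end{lemma}

\begin{proof}
For $k\ge n$ let $d_k=\alpha^{k-n}D_k$. By Proposition~\ref{prop:law}, $d_k\to t$ as $k\to\infty$. By~\eqref{eq:rec} and the estimate on $h'$, for $k>n$,
\[d_{k-1}=d_k+\alpha^{k-n-1}\big(\delta(y_k+D_k)-\delta(y_k)\big)+O(\alpha^{\gamma k}|d_k|).\]
In particular $1+|d_{k-1}|\le(1+|d_k|)(1+C\alpha^{\gamma(k-n)})$, so that $\sup_k|d_k|\le C$. Summing over $k>n$ gives~\eqref{eq:future}.

Equation~\eqref{eq:past} follows from $H_n(x,t)=b^nD_0$ and $D_{k-1}=h'(y_k)m_kD_k$. For $k\le n$ we have $|D_k|\le r^{n-k}|D_n|\le Cr^{n-k}$, which gives the bound on $m_k-1$. Since also $m_k\asymp1$ and $h''$ is bounded, the product is $\asymp1$.

The sum in~\eqref{eq:future} is bounded by $C_0=2\|\delta\|_\infty/(1-\alpha)$, which does not depend on $R$. If $t=R\ge C_0+2$, then $D_n\asymp1$ for large $n$, and~\eqref{eq:compare} follows.
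\end{proof}

\section{Lebesgue decomposition -- Proof of Theorem~\ref{th:criterion}}\label{sec:criterion}

\begin{proof}[Proof of Theorem~\ref{th:criterion}]
The measure $\mu$ is the image under $\Phi=H^{-1}$ of the measure $e^{-y}dy$ on $(y_*,\infty)$. Since $\Phi$ is monotone, almost every $y$ belongs to one of the sets
\[Y_+=\{y:0<\Phi'(y)<\infty\},\qquad Y_0=\{y:\Phi'(y)=0\}.\]
The image of a set on which the derivative vanishes is Lebesgue-null, so the part of $\mu$ coming from $Y_0$ is singular. For every Borel set $B$, the Lebesgue measure of $\Phi(B)$ is at least $\int_B\Phi'$, so the part coming from $Y_+$ is absolutely continuous.

Put $s=1-e^{-y}$, so that $ds=e^{-y}dy$. It remains to show that $\log\Pi_n(s)$ is bounded when $y\in Y_+$ and tends to $+\infty$ when $y\in Y_0$. These two properties and the two sets are invariant under $h$ and its inverse. We may thus assume that $x=\Phi(y)\in[1,b]$. With $R$ as in~\eqref{eq:compare} and $t=R$, we have $D_0\to0$ as $n\to\infty$, and
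\[\frac{\Phi(y+D_0)-\Phi(y)}{D_0}=\frac{R}{H_n(x,R)}\asymp\frac1{\Pi_n(s)}.\]
The left-hand side tends to $\Phi'(y)$, which proves both claims.
\end{proof}

\begin{remark}
Suppose that $h$ is convex or concave near infinity. Then $h'$ tends monotonically to $\alpha$. For large $k$, the quantity $|h'(y_k)-\alpha|$ is therefore at most the absolute value of the mean of $h'-\alpha$ over $[y_{k-1},y_k]$, which is $O(y_k^{-\gamma})$. So $\Pi_n$ converges, and Theorem~\ref{th:criterion} recovers the existence of a density under convexity.
\end{remark}

\section{Integral test -- Proof of Theorem~\ref{th:test}}\label{sec:test}

In this section $\rho(y)=\rho_\infty+O(\varepsilon(y)+1/y)$, which is true in both (i) and (ii). The argument has three parts.
\begin{itemize}
\item We linearise Lemma~\ref{lem:zoom}.
\item If $I(\varepsilon)<\infty$, the resulting errors are square-summable over the scales, and a martingale argument gives a density.
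\item In case (ii), we compute the leading term of the second differences of $H$. They turn out to be too large for $H$ to have a positive derivative on a set of positive measure.
\end{itemize}

Let $a_k=\varepsilon(b^k)$ for $k\in\ZZ$. By monotonicity, $I(\varepsilon)<\infty$ if and only if $\sum_{k\ge0}a_k^2<\infty$. Fix $k_0$ such that $[y/2,2y]\subset[b^{k-k_0},b^{k+k_0}]$ for all $k\ge0$ and $y\in J_k$. Set
\[\bar a_k=a_{k-k_0}+\alpha^{\gamma k},\qquad\lambda_n=\sum_{k\ge1}r^{|k-n|}\bar a_k,\]
and note that $\lambda_n\to0$. With the notation of Section~\ref{sub:zoom}, define
\[B_k=\begin{cases}t\,(m_k-1)&\text{if }1\le k\le n,\\ \alpha^{k-n-1}\big(\delta(y_k+D_k)-\delta(y_k)\big)&\text{if }k>n.\end{cases}\]

\begin{lemma}\label{lem:linear}
Uniformly in $x\in[1,b]$ and $|t|\le R$, we have $|B_k|\le Cr^{|k-n|}\bar a_k$ and
\begin{equation}\label{eq:linear}
\frac{H_n(x,t)}{\pi_n(x)}=t+\sum_{k\ge1}B_k+O(\lambda_n^2+\alpha^{\gamma n})=t+O(\lambda_n).
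\end{equation}
Moreover, for each fixed $j\in\ZZ$, as $n\to\infty$,
\begin{equation}\label{eq:D}
D_{n+j}=b^jt+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta_\infty=-\log(\rho_\infty\Gamma(1-\alpha))$. Split the integral in~\eqref{eq:delta}, and its first two derivatives, at $|v|=y/2$. Together with Lemma~\ref{lem:h}, this gives $|\delta-\delta_\infty|+|h''|\le C\bar a_k$ on $J_k$. The bound on $B_k$ then follows from Lemma~\ref{lem:zoom} and $\alpha<r$.

We also get $\sum_{k\le n}|m_k-1|\le C\lambda_n$, and hence $\prod_{k\le n}m_k=1+\sum_{k\le n}(m_k-1)+O(\lambda_n^2)$. Multiplying by~\eqref{eq:future} gives~\eqref{eq:linear}. Finally, \eqref{eq:future} shows that $D_n=t+O(\lambda_n)$. Applying this with $(n+j,b^jt)$ in place of $(n,t)$ gives~\eqref{eq:D}.
\end{proof}

The next proof is a martingale version of Carleson's theorem~\cite{Carleson} on homeomorphisms whose distortion satisfies a square Dini condition.

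\begin{proof}[Proof of Theorem~\ref{th:test}(i)]
By Young's inequality, $\sum_n\lambda_n^2<\infty$. Divide $[1,b]$ into $2^m$ equal intervals. Let $X_m$ be the mean slope of $H$ on the interval that contains a uniform random point. Then $(X_m)$ is a positive martingale.

Write the half-length of these intervals as $\alpha^nt$ with $t\in[1,b)$. This defines $n=n(m)$, and each value of $n$ comes from a bounded number of values of $m$. Apply~\eqref{eq:linear} at the midpoint of each interval, with $t$ and with $-t$. For large $m$, we find that, given the interval of generation $m$, the ratio $X_{m+1}/X_m$ takes two values $1\pm d$ with equal probabilities, where $|d|\le C\lambda_{n(m)}\le1/2$.

For every real $p$ it follows that $\EE X_{m+1}^p\le(1+C_p\lambda_{n(m)}^2)\EE X_m^p$, and so $\sup_m\EE X_m^p<\infty$. Taking $p=2$ shows that $X_m$ converges almost surely and in $L^2$, and its limit is a density for $dH$ on $[1,b]$. Fatou's lemma deals with the other values of $p$.
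\end{proof}

For the singular case we use the following classical result.

\begin{theorem}[{Marcinkiewicz~\cite{Marcinkiewicz}; see also~\cite[Chapter~VIII]{Stein}}]\label{th:marc}
Let $F$ be locally square integrable and have a finite derivative at each point of a measurable set $E\subset\RR$. Then, for almost every $x\in E$,
\[\int_0^{1/2}\frac{|F(x+v)+F(x-v)-2F(x)|^2}{v^3}\,dv<\infty.\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:test}(ii)]
\emph{Step 1: choice of scales.} Let
\[\tau_n=r^n+\sum_{j\in\ZZ}r^{|j|}|a_{n+j}-a_n|.\]
By monotonicity, $\sum_n|a_{n+j}-a_n|\le|j|\,\varepsilon(0)$. Hence $(\tau_n)_{n\ge0}$ is summable, and so square-summable. For every integer $i\ge1$, the series $\sum a_n^2$ therefore still diverges when restricted to $\{n:\tau_n\le a_n/i\}$. By concatenating finite pieces of these sets, we obtain a set $\mathcal N$ of positive integers such that
\[\sum_{n\in\mathcal N}a_n^2=\infty\qquad\text{and}\qquad\tau_n=o(a_n)\text{ along }\mathcal N.\]
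In the rest of the proof, $n\to\infty$ along $\mathcal N$. Then $\alpha^{\gamma n}=o(a_n)$, and $a_{n+j}\sim a_n$ for each fixed $j$. Since $\alpha^\gamma<r$, we also have, for every $J\ge0$,
\begin{equation}\label{eq:tail}
\sum_{k\ge1,\ |k-n|\ge J}r^{|k-n|}\bar a_k\le C(r^Ja_n+\tau_n).
\end{equation}
In particular $\lambda_n=O(a_n)$.

\emph{Step 2: second differences.} Fix $j\in\ZZ$ and let $k=n+j$. For $y\in J_k$ and $|v|\le y/2$, we have $\rho(y+v)=\rho_\infty+a_n\cos\omega(y+v)+o(a_n)$. By~\eqref{eq:delta}, \eqref{eq:gamma} and Lemma~\ref{lem:h}, uniformly on $J_k$,
\[\delta=\delta_\infty+a_n\delta_1+o(a_n),\qquad h'=\alpha+a_n\delta_1'+o(a_n).\]
Here $\delta_1(y)=A\cos(\omega y+\theta)$, with a constant phase $\theta$ and
\[A=\frac{|\Gamma(1-\alpha+i\omega)|}{\rho_\infty\Gamma(1-\alpha)}>0.\]
Using~\eqref{eq:D}, we obtain
\[B_k=a_n\alpha^{j-1}\big(\delta_1(y_k+b^jt)-\delta_1(y_k)-\mathbf 1_{\{j\le0\}}\,b^jt\,\delta_1'(y_k)\big)+o(a_n).\]
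The main term is $O(a_n\alpha^{|j|})$, and~\eqref{eq:tail} controls the sum of the $|B_k|$ over large $|j|$. We may therefore sum over $j$ in~\eqref{eq:linear}. Adding the results for $t$ and $-t$ gives, uniformly in $x,t\in[1,b]$,
\begin{equation}\label{eq:second}
\frac{H_n(x,t)+H_n(x,-t)}{\pi_n(x)}=-a_nV_n(x,t)+o(a_n),
\end{equation}
where
\[V_n(x,t)=\sum_{j>-n}v_j(t)\cos\big(\omega y_{n+j}(x)+\theta\big),\qquad v_j(t)=2A\alpha^{j-1}\big(1-\cos(\omega b^jt)\big)=O(\alpha^{|j|}).\]

\emph{Step 3: orthogonality.} Let $E\subset[1,b]$ have Lebesgue measure $|E|>0$. Fix $j,j'\in\ZZ$ and a sign such that $\Omega=\omega(b^j\pm b^{j'})\ne0$. Put
\[U_n(x)=\exp\big(i\omega(y_{n+j}(x)\pm y_{n+j'}(x))\big).\]
By~\eqref{eq:D} with $t=\pi/\Omega$, we have $U_n(x+\alpha^nt)=-U_n(x)+o(1)$ uniformly in $x\in[1,b]$. Hence
\[2\Big|\int_EU_n\Big|\le\big|E\,\triangle\,(E+\alpha^nt)\big|+o(1)\longrightarrow0.\]
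Expanding the square of $V_n$, we deduce that
\begin{equation}\label{eq:ortho}
\int_E\int_1^bV_n(x,t)^2\,dt\,dx\longrightarrow\frac{|E|}2\sum_{j\in\ZZ}\int_1^bv_j(t)^2\,dt>0.
\end{equation}

\emph{Step 4: conclusion.} Suppose that $dH$ is not singular on $[1,b]$. Then $0<H'(x)<\infty$ on a set of positive measure, and by~\eqref{eq:linear}, $\pi_n(x)\to H'(x)$ on this set. Apply Theorem~\ref{th:marc} and substitute $v=\alpha^nt$ on each interval $[\alpha^n,\alpha^{n-1}]$. We find a set $E\subset[1,b]$ of positive measure and constants $n_0,M$ such that, for all $x\in E$,
\[\inf_n\pi_n(x)\ge\frac1M\qquad\text{and}\qquad\sum_{n\ge n_0}\int_1^b\big(H_n(x,t)+H_n(x,-t)\big)^2dt\le M.\]
Integrate the second inequality over $E$. By~\eqref{eq:second} and~\eqref{eq:ortho}, the $n$th term is at least $ca_n^2$ for all large $n\in\mathcal N$. This contradicts the choice of $\mathcal N$.
\end{proof}

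\begin{proof}[Proof of Theorem~\ref{th:test}(iii)]
Let $\tilde\varepsilon(y)=\int_y^{y+1}\varepsilon$. This function is non-increasing and Lipschitz, its derivative tends to $0$, and $\varepsilon(y+1)\le\tilde\varepsilon(y)\le\varepsilon(y)$. So $I(\tilde\varepsilon)=\infty$, and $e^{-\alpha y}(1+\tilde\varepsilon(y)\cos y)$ is eventually decreasing. Choose an offspring law for which $\PP(\xi>k)$ is the value of the latter function at $y=\log k$, for all large $k$. Then $\rho(y)=1+\tilde\varepsilon(y)\cos y+O(e^{-y})$, and (ii) applies.
\end{proof}

\section{Periodic tails -- Proof of Theorem~\ref{th:periodic}}\label{sec:periodic}

We describe all the limits of the magnified functions $H_n$. If one of them is linear, then all of them are, and there is a density. If none is, then $dH$ is uneven at every location and scale, which lowers its dimension. The idea of obtaining rigidity by magnification is borrowed from the theory of expanding circle maps (see Shub and Sullivan~\cite{SS}).

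Let $p$ be a period of $Q$. Define $\delta_Q$ by~\eqref{eq:delta} with $Q$ in place of $\rho$, and let
\[h_Q(y)=\alpha y+\delta_Q(y)=-\log g(e^{-y}).\]
The function $\delta_Q$ is smooth and $p$-periodic, and it is not constant by~\eqref{eq:gamma}. By Lemma~\ref{lem:h} and the hypothesis on $\rho-Q$,
\begin{equation}\label{eq:hQ}
h^{(j)}(y)=h_Q^{(j)}(y)+O(y^{-\gamma}),\qquad j=0,1,2.
\end{equation}
In particular, $c\le h_Q'\le r$ on $\RR$. Iterating $H(x)=\alpha H(bx)+O(1)$ also shows that $H(x)-x$ is bounded on $[1/2,\infty)$.

\begin{lemma}\label{lem:cob}
Suppose that there is a bounded Lipschitz function $\psi$ on $\RR$ such that
\begin{equation}\label{eq:cob}
\log(h_Q'/\alpha)=\psi\circ h_Q-\psi.
\end{equation}
Then $\mu$ has a density which is locally bounded away from $0$ and $\infty$.
\end{lemma}

\begin{proof}
By~\eqref{eq:hQ}, $\log(h'(y_k)/\alpha)=\psi(y_{k-1})-\psi(y_k)+O(\alpha^{\gamma k})$. Hence $\pi_n(x)\asymp1$, uniformly in $n$ and $x\in[1,b]$. By~\eqref{eq:compare}, $H(x+\alpha^nR)-H(x)\asymp\alpha^n$ for all large $n$. Therefore $H$ is bi-Lipschitz on $[1,b]$.
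\end{proof}

We now construct the possible limits. Let $\mathbb T=(\RR/p\ZZ)^\ZZ$. For $u\in\mathbb T$ and $j\in\ZZ$, set
\[h_{u,j}(w)=\alpha w+\delta_Q(u_j+w).\]
These maps are increasing and $r$-Lipschitz, and $h_{u,j}(b^jt)-b^{j-1}t$ is bounded. Hence the limit
\[F_u(t)=\lim_{m\to\infty}h_{u,1}\circ\dots\circ h_{u,m}(b^mt)\]
exists uniformly in $(u,t)$, and $F_u(t)-t$ is bounded. In particular $F_u$ maps $\RR$ onto $\RR$. By contraction, $F_u(t)=w_0$ for every sequence $(w_j)_{j\ge0}$ such that $w_{j-1}=h_{u,j}(w_j)$ and $w_j-b^jt$ is bounded.

In the other direction, given $w\in\RR$, let $w_0=w$ and $w_{j-1}=h_{u,j}(w_j)$ for $j\le0$. Define
\[\eta(u,w)=\sum_{j\le0}\frac{h_Q''}{h_Q'}(u_j+w_j)\,\frac{\partial w_j}{\partial w},\qquad\Lambda_u(w)=\int_0^w\exp\Big(\int_0^v\eta(u,z)\,dz\Big)dv.\]
The series converges geometrically, so $\eta$ is bounded and continuous. Note that $F_u$ depends only on $(u_j)_{j\ge1}$, while $\Lambda_u$ depends only on $(u_j)_{j\le0}$.

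Let $\mathbb G$ be the closure in $\mathbb T$ of the subgroup $\{(b^js)_{j\in\ZZ}:s\in\RR\}$, and let
\[\mathcal A=\{u\in\mathbb G:\Lambda_u\circ F_u\text{ is affine on }\RR\}.\]

\begin{lemma}\label{lem:nonempty}
If $\mathcal A\ne\emptyset$, then~\eqref{eq:cob} has a bounded Lipschitz solution and $\alpha$ is algebraic.
\end{lemma}

\begin{proof}
The set $\mathcal A$ is closed. For $s\in\RR$ let $u^s=(u_j+b^js)_j$. Then $h_{u^s,j}(w)=h_{u,j}(w+b^js)-b^{j-1}s$, whence
\begin{equation}\label{eq:flow}
F_{u^s}(t)=F_u(t+s)-s,\qquad\eta(u^s,w)=\eta(u,w+s).
\end{equation}
Thus $\Lambda_{u^s}\circ F_{u^s}$ is an affine function of $\Lambda_u\circ F_u(\cdot+s)$, and $\mathcal A$ is invariant under $u\mapsto u^s$. Every orbit of this flow in $\mathbb G$ is dense in $\mathbb G$, so $\mathcal A=\mathbb G$.

In particular $0\in\mathcal A$. The affine map $\Lambda_0\circ F_0$ is not constant, so $F_0$ is a bijection and its inverse $\Psi$ is an increasing affine function of $\Lambda_0$. The function $\psi=-\log\Psi'$ is Lipschitz, since $\psi'=-\eta(0,\cdot)$. As $\Psi(w)-w$ is bounded, the mean of $e^{-\psi}$ lies in $[1/2,2]$ on every interval of some fixed length. Hence $\psi$ is bounded. By the definition of $F_0$, we have $h_Q(F_0(t))=F_0(\alpha t)$, that is, $\Psi\circ h_Q=\alpha\Psi$. Differentiating gives~\eqref{eq:cob}.

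Suppose now that $\alpha$ is transcendental. The numbers $b^j$, $j\in\ZZ$, are then linearly independent over $\mathbb Q$, so $\mathcal A=\mathbb G=\mathbb T$ by Kronecker's theorem. We can therefore change $(u_j)_{j\le0}$ arbitrarily, keeping $F_u$ fixed, and $\Lambda_u\circ F_u$ remains affine. So all the maps $\Lambda_u$ are affine functions of one another, and $\eta(u,\cdot)=\Lambda_u''/\Lambda_u'$ does not depend on $u$. By~\eqref{eq:flow}, $\eta$ is a constant $\eta_0$. Separating the term $j=0$ in the definition of $\eta$ gives
\[\eta_0=\frac{h_Q''}{h_Q'}+\eta_0\,h_Q'\qquad\text{on }\RR.\]
Averaging over a period yields $\eta_0=\alpha\eta_0$. Hence $\eta_0=0$ and $h_Q''=0$. This is impossible, because $\delta_Q$ is periodic and not constant.
\end{proof}

\begin{lemma}\label{lem:tangent}
Suppose that there are $x_i\in[1,b]$, integers $n_i\to\infty$ and numbers $C_i>0$ such that $H_{n_i}(x_i,t)/C_i\to t$ for every $t\in\RR$. Then $\mathcal A\ne\emptyset$.
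\end{lemma}

\begin{proof}
We omit the index $i$. Along a subsequence, $(b^{n+j}x)_{j\in\ZZ}$ converges in $\mathbb T$ to some $u\in\mathbb G$. Put
\[w_j(t)=H(b^{n+j}x+b^jt)-b^{n+j}x.\]
For fixed $j$ and $t$ and large $n$, the difference $w_j(t)-b^jt$ is bounded by a constant that does not depend on $j$. By~\eqref{eq:fixed} and~\eqref{eq:hQ}, $w_{j-1}(t)=h_{u,j}(w_j(t))+o(1)$. The characterisation of $F_u$ given above, applied to any limit point of $(w_j(t))_{j\ge0}$, shows that $w_0(t)\to F_u(t)$.

Next, let
\[L_n(w)=\frac{h^n(b^nx+w)-h^n(b^nx)}{(h^n)'(b^nx)},\qquad\text{so that}\qquad\frac{L_n''}{L_n'}(w)=\sum_{k=0}^{n-1}\frac{h''}{h'}\big(h^k(b^nx+w)\big)\,(h^k)'(b^nx+w).\]
For bounded $w$ and large $n$, we have $b^nx+w\ge H(b^n/2)$. All the iterates in the sum are then at least $H(1/2)$, so the $k$th term is $O(r^k)$. By~\eqref{eq:hQ}, this term converges to the term of index $-k$ in $\eta(u,w)$. Hence $L_n\to\Lambda_u$ locally uniformly.

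By~\eqref{eq:fixed}, we conclude that
\[\frac{H_n(x,t)}{b^n(h^n)'(b^nx)}=L_n(w_0(t))-L_n(w_0(0))\longrightarrow\Lambda_u(F_u(t))-\Lambda_u(F_u(0)).\]
The hypothesis gives $H_n(x,t)/H_n(x,1)\to t$, so the limit above is linear in $t$. Thus $u\in\mathcal A$.
\end{proof}

\begin{lemma}\label{lem:empty}
If $\mathcal A=\emptyset$, then $\mu$ is carried by a set of Hausdorff dimension less than one.
\end{lemma}

\begin{proof}
Let $\nu=dH$ on $[1,b]$. We claim that there is an integer $M\ge2$ with the following property: if an interval $I\subset[1,b]$ of length at most $1/M$ is divided into $M$ equal parts $I_1,\dots,I_M$, then
\begin{equation}\label{eq:uneven}
\sum_{l=1}^M\nu(I_l)^{1/2}\le\Big(1-\frac1M\Big)M^{1/2}\,\nu(I)^{1/2}.
\end{equation}
Otherwise, for every $M$ some interval $I$ violates~\eqref{eq:uneven}. Its weights $p_l=\nu(I_l)/\nu(I)$ satisfy $\sum_l(p_l^{1/2}-M^{-1/2})^2\le2/M$. By the Cauchy--Schwarz inequality, $\sum_l|p_l-1/M|=O(M^{-1/2})$. Since $H$ is monotone, it follows that, for all $x,x'\in I$,
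\[\frac{H(x')-H(x)}{\nu(I)}=\frac{x'-x}{|I|}+O(M^{-1/2}).\]
Let $x$ be the midpoint of $I$ and choose $n$ with $\alpha^n\asymp|I|M^{-1/4}$. For fixed $t$, as $M\to\infty$,
\[H_n(x,t)=\frac{\nu(I)}{|I|}\big(t+O(M^{-1/4})\big).\]
By Lemma~\ref{lem:tangent}, this contradicts $\mathcal A=\emptyset$, and the claim is proved.

Divide $[1,b]$ into $M^m$ equal intervals. Iterating~\eqref{eq:uneven} gives $\sum_I\nu(I)^{1/2}\le C(M-1)^mM^{-m/2}$. The intervals with $\nu(I)\le(M-1)^{-m}$ therefore have total mass at most $C(1-1/M)^{m/2}$, which is summable in $m$. There are at most $C(M-1)^m$ other intervals. By the Borel--Cantelli lemma, $\nu$-almost every point lies in one of these for all large $m$. So $\nu$ is carried by a set of Hausdorff dimension at most $\log(M-1)/\log M$. The union of the dilates of this set by the powers of $b$ has the same dimension and carries $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:periodic}]
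Part (i) follows from Lemmas~\ref{lem:cob}, \ref{lem:nonempty} and~\ref{lem:empty}.

(ii) If $\mu$ has a density, then $\mathcal A\ne\emptyset$. So $\alpha$ is algebraic and~\eqref{eq:cob} holds. The contraction $h_Q$ has a unique fixed point $y_\circ$, and~\eqref{eq:cob} gives $h_Q'(y_\circ)=\alpha$. Since $h_Q(y)=-\log g(e^{-y})$, the fixed point of $g$ is $e^{-y_\circ}$, and $g'(e^{-y_\circ})=h_Q'(y_\circ)$.

(iii) Write $\alpha=m/m'$ with positive integers $m,m'$. For small $a>0$, let
\[S(x)=x+a\sin x,\qquad h_*(y)=S\big(\alpha S^{-1}(y)\big),\qquad\delta_*(y)=h_*(y)-\alpha y.\]
The function $\delta_*$ has period $2\pi m'$. It is not constant, since $\delta_*(y)=a(\sin\alpha y-\alpha\sin y)+O(a^2)$. Solving $x=y-a\sin x$ by iteration shows that $\delta_*$ extends analytically to the strip $|\mathrm{Im}\,y|\le2$, where it is $O(a)$. Hence
\[e^{-\delta_*(y)}=1+\sum_{l\in\ZZ}\hat c_l\,e^{ily/m'}\qquad\text{with}\qquad|\hat c_l|\le Ca\,e^{-2|l|/m'}.\]
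Define
\[Q(y)=\frac1{\Gamma(1-\alpha)}+\sum_{l\in\ZZ}\frac{\hat c_l\,e^{ily/m'}}{\Gamma(1-\alpha+il/m')}.\]
By Stirling's formula, $1/|\Gamma(1-\alpha+i\omega)|\le C(1+|\omega|)e^{\pi|\omega|/2}$, and $\pi/2<2$. So $Q$ is real, smooth and within $O(a)$ of the constant $1/\Gamma(1-\alpha)<1$ in the $C^1$ norm. By~\eqref{eq:gamma}, $h_Q=h_*$, and in particular $Q$ is not constant.

For small $a$, the function $x^{-\alpha}Q(\log x)$ is decreasing on $[1,\infty)$, with values in $(0,1)$. There is thus an offspring law with $\xi\ge1$ and $\PP(\xi>k)=k^{-\alpha}Q(\log k)$ for all $k\ge1$. For this law, $\rho(y)=Q(y)+O(e^{-y})$. Finally, \eqref{eq:cob} holds with $\psi=\log(S'\circ S^{-1})$, and Lemma~\ref{lem:cob} applies.
\end{proof}

\section{Conclusion and open problems}

Under $\mathtt{(P)}$ and $\mathtt{(L)}$, we have characterised the offspring laws for which $W$ has a density on $(0,\infty)$. In contrast with the finite-mean case, singular limits occur for every $\alpha\in(0,1)$, even when the tail is asymptotic to a pure power.

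Several questions are left open. Is there a criterion of the same kind under the hypotheses of Theorem~\ref{th:davies} alone? Can a non-constant periodic $Q$ produce a density when $\alpha$ is algebraic and irrational? What is the exact dimension of $\mu$ in example~\eqref{eq:ex2}? Does the coexistence theorem of~\cite{HK} remain true when $\mu$ is singular?

\end{document}
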